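\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[utf8]{inputenc}

\title{A short proof of $\Pi^1_1$-conservation for\\ the Ordered Variable Word theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\OVW}{\mathsf{OVW}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\TT}{\mathsf{TT}}
\newcommand{\BSig}{\mathsf{B}\Sigma^0}
\newcommand{\card}{\operatorname{card}}
\newcommand{\uh}{\mathbin{\upharpoonright}}
\newcommand{\sub}[1]{\langle #1 \rangle}
\newcommand{\nv}{\mathord{\bullet}}
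\newcommand{\rv}{\mathord{\circ}}

\begin{document}

\maketitle

\begin{abstract}
The Ordered Variable Word theorem of Carlson and Simpson is an infinitary version of the Hales--Jewett theorem. Patey recently showed that it is $\Pi^1_1$-conservative over $\RCA_0+\BSig_2$, by a Mathias-style forcing whose reservoirs are infinite variable words.

We give a short proof of this result, with no reservoirs, no Graham--Rothschild trees and no low basis theorem. One lemma on products of finite colorings controls the jump of the solution, and one application of the Hales--Jewett theorem gives homogeneity.
\bigskip

\textbf{MSC classes} Primary: 03B30, 03F30. Secondary: 05D10.
\end{abstract}

\section{Introduction}

Carlson and Simpson~\cite{CS} based their Dual Ramsey theorem on a partition property of the set $A^{<\omega}$ of words over a finite alphabet~$A$. An \emph{ordered $\omega$-variable sequence} is an infinite sequence $W$ of letters of $A$ and variables $x_0,x_1,\dots$, in which every variable occurs and all occurrences of $x_i$ precede all occurrences of~$x_{i+1}$. For a word $u$ of length $n$, we form $W[u]$ by taking the part of $W$ before the first $x_n$ and substituting $u(i)$ for each~$x_i$.

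\begin{theorem}[Carlson and Simpson~\cite{CS}]
Let $A$ be a finite alphabet, $\ell\geq1$ and $f:A^{<\omega}\to\ell$. Then $f$ is constant on $\{W[u]:u\in A^{<\omega}\}$ for some ordered $\omega$-variable sequence~$W$.
\end{theorem}

This statement is the Ordered Variable Word theorem, $\OVW^0$. We call $f$ an \emph{instance} and $W$ a \emph{solution}. Miller and Solomon~\cite{MS} showed that $\WKL_0$ does not prove $\OVW^0$, and Le Hou\'erou and Patey~\cite{LHP} showed that $\OVW^0$ is $\forall\Pi^0_4$-conservative over $\RCA_0+\BSig_2$. Liu and Patey~\cite{LP} then obtained a weakly low basis theorem: if $P$ has PA degree over $Z'$, every $Z$-computable instance has a solution $W$ with $(W\oplus Z)'\leq_T P$. Patey~\cite{P} adapted their forcing to models of $\BSig_2$ and obtained the result that we reprove here.

\begin{maintheorem}[Patey~\cite{P}]\label{thm:main}
$\RCA_0+\OVW^0$ is a $\Pi^1_1$-conservative extension of $\RCA_0+\BSig_2$.
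\end{maintheorem}

\subsection{Tree theorem for singletons}

The principle $\TT^1$ of Chubb, Hirst and McNicholl~\cite{CHM} says that every finite coloring of $2^{<\omega}$ is constant on a subset order-isomorphic to~$2^{<\omega}$. For $A=\{0,1\}$, the set $\{W[u]:u\in A^{<\omega}\}$ is such a subset. So, as observed in~\cite{P}, the theorem also gives the $\Pi^1_1$-conservation of $\TT^1$ over $\RCA_0+\BSig_2$.

\subsection{Comparison with earlier work}

In~\cite{P}, a condition consists of finitely many stems and an infinite reservoir. The reservoirs belong to a coded Scott ideal, obtained from a formalized low basis theorem. They are thinned along Graham--Rothschild trees and products of such trees. There are separate extension lemmas for $\Sigma^0_1$ and $\Pi^0_1$ outcomes, a lemma combining them, and a lemma for deleting stems. Several of these steps rely on~\cite{LP}.

We replace the reservoir by a \emph{number of colors}. The continuation of a stem is only required to be monochromatic for an auxiliary coloring, which is chosen separately at each length. Two such requirements combine by taking the product of the colorings. A condition is then a finite object with a $\Pi^0_1$ definition, and a single extension lemma suffices (Lemma~\ref{lem:extension}). Its proof uses no partition theorem and no compactness. It also needs no effectiveness clause, since the jump can find the next condition by search.

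Several ideas are borrowed. From Liu and Patey~\cite{LP} we take the reduction to infinitely many monochromatic levels, and the idea of keeping enough stems for one of them to be monochromatic. From Patey~\cite{P} we take the model-theoretic frame, the use of Shore blocking, and the device of handling a block of formulas by counting, over all stems, how many of them hold. Asking a $\Sigma^0_1$ question about all colorings, and using a counterexample coloring when the answer is negative, goes back to Seetapun and Slaman~\cite{SeS} and Cholak, Jockusch and Slaman~\cite{CJS}. Our final tree, on which each computation halts by a prescribed deadline or never, is modeled on the one used for random reals by Conidis and Slaman~\cite{CoS}; see also~\cite[Section~4]{BCWWY}.

\section{Prerequisites}

All the results that we use without proof are stated in this section. They are classical, and each of them is also used in~\cite{P}.

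\subsection{Weak theories and their models}

The theory $\RCA_0^*$ is $\RCA_0$ with $\Sigma^0_1$-induction replaced by $\Delta^0_1$-induction and the totality of exponentiation. It proves the collection scheme $\BSig_1$. It also proves that every bounded set is coded and, if nonempty, has a maximum. Over $\RCA_0$, the scheme $\BSig_2$ is equivalent to $\Pi^0_1$-collection, and by Hirst~\cite[Theorem~6.4]{H} to the infinite pigeonhole principle~$\RT^1$.

In a structure with first-order part $M$, ``finite'' means coded in $M$ and ``infinite'' means unbounded in~$M$. In particular, alphabets and numbers of colors may be nonstandard. For $Y\subseteq M$, let $\M_Y$ be the structure on $M$ whose sets are those that are $\Delta_1(Y)$-definable with number parameters. The jump $Y'=\{i:\Phi_i^Y(i){\downarrow}\}$ is a complete $\Sigma_1(Y)$-definable set whenever $Y$ lies in a model of $\RCA_0^*$.

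\begin{lemma}[Folklore]\label{lem:jump}
\leavevmode
\begin{itemize}
\item[(a)] The $\Delta^0_2$-definable sets of a model of $\RCA_0+\BSig_2$ form a model of $\RCA_0^*$.
\item[(b)] If $\N\models\RCA_0^*$ contains $Z$ and $Z'$, then $\M_Z\models\RCA_0+\BSig_2$.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), see for instance~\cite[Section~1]{FKWY}. For (b), $\BSig_1$ in $\N$ lets us rewrite each $\Sigma^0_1$ formula over $\M_Z$ as a $\Sigma_1(Z)$ formula. This gives $\Delta^0_1$-comprehension in $\M_Z$, and shows that each such formula defines a set of~$\N$. So $\Sigma^0_1$-induction and $\Pi^0_1$-collection in $\M_Z$ follow from $\Delta^0_0$-induction and $\Delta^0_0$-collection in~$\N$.
\end{proof}

\subsection{Weak K\"onig's lemma}

The theory $\WKL_0^*$ adds to $\RCA_0^*$ the axiom that every infinite binary tree has a path. The same then holds for trees over any finite alphabet, by coding letters as binary blocks of a fixed length.

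\begin{proposition}[Simpson and Smith~\cite{SiS}]\label{prop:wkl}
Every countable model of $\RCA_0^*$ extends to a model of $\WKL_0^*$ with the same first-order part.
\end{proposition}

\subsection{Variable words}

Fix a finite alphabet $A$. We assume $A\neq\emptyset$, since $\OVW^0$ is trivial otherwise. We write ordered variable words with two extra symbols: $\nv$ introduces a new variable, and $\rv$ repeats the most recent one. Thus $a\,\nv\,b\,\rv\,\nv\,\rv$ stands for $a\,x_0\,b\,x_0\,x_1\,x_1$.

Formally, a \emph{pattern} is a finite string over $A\sqcup\{\nv,\rv\}$ in which every $\rv$ has a $\nv$ somewhere before it. Words over $A$ count as patterns. Patterns are closed under prefixes and concatenation. Let $V_n$ be the set of patterns of length~$n$. We write $v\uh s$ for the prefix of $v$ of length $\min(s,|v|)$.

For $v\in V_n$, let $\sub{v}\subseteq A^n$ be the nonempty set of words obtained by substituting a letter for each variable of~$v$. Then
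\[
\sub{uw}=\{yz : y\in\sub{u},\ z\in\sub{w}\}.
\]
A pattern $v$ is \emph{$c$-monochromatic} if the coloring $c$ is defined and constant on~$\sub{v}$.

\begin{theorem}[Hales and Jewett~\cite{HJ}, Shelah~\cite{Sh}; $\RCA_0$]\label{thm:hj}
For every $A$ and $k\geq1$, there is an $n$ such that every coloring $A^n\to k$ has a monochromatic pattern with exactly one~$\nv$.
\end{theorem}

Shelah's proof gives a primitive recursive value for $n$ and verifies it by $\Pi^0_1$-induction on $\card A$, which is why $\RCA_0$ suffices.

\section{Conservation theorem}

Main Theorem~\ref{thm:main} reduces to the following statement about a single instance.

\begin{proposition}\label{prop:step}
Suppose that $\M_Y\models\RCA_0+\BSig_2$, and that $\N\models\WKL_0^*$ has the same first-order part and contains $Y$ and~$Y'$. Then every instance $f:A^{<\omega}\to\ell$ in $\M_Y$ has a solution $W\in\N$ with $(W\oplus Y)'\in\N$.
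\end{proposition}

We begin with the reduction, which is standard.

\begin{proof}[Proof of Main Theorem~\ref{thm:main}]
For a one-letter alphabet, $\OVW^0$ gives $\RT^1$, and hence $\BSig_2$.

For conservation, let $\varphi$ be arithmetic with $\RCA_0+\BSig_2\nvdash\forall X\varphi(X)$. Take a countable model of $\RCA_0+\BSig_2$ containing a set $Y_0$ such that $\neg\varphi(Y_0)$. Then $\M_{Y_0}\models\RCA_0+\BSig_2$.

Suppose that $\M_{Y_i}\models\RCA_0+\BSig_2$, and let $f$ be an instance in this model. Lemma~\ref{lem:jump}(a) and Proposition~\ref{prop:wkl} provide a model $\N\models\WKL_0^*$ containing $Y_i$ and~$Y_i'$. Take a solution $W$ as in Proposition~\ref{prop:step} and put $Y_{i+1}=W\oplus Y_i$. By Lemma~\ref{lem:jump}(b), $\M_{Y_{i+1}}\models\RCA_0+\BSig_2$.

All these models are countable, so we can arrange that every instance in $\bigcup_{i\in\omega}\M_{Y_i}$ is treated at some step. The first-order part never changes, so arithmetic statements keep their truth values. The union therefore satisfies $\RCA_0+\OVW^0+\neg\varphi(Y_0)$.
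\end{proof}

For the rest of the section, fix $Y$, $\N$ and $f:A^{<\omega}\to\ell$ as in Proposition~\ref{prop:step}. Until Section~\ref{sec:final} we work in $\M_Y$ and use only~$\RCA_0$.

\subsection{Conditions}

We list the jump requirements and the homogeneity requirements together, as sets of patterns:
\begin{align*}
U_{2i}&=\{v : \Phi_i^{v\oplus Y}(i){\downarrow}\},\\
U_{2i+1}&=\{v : v\text{ has a prefix }u\nv\text{ with }|u|\geq i\text{ and }u\text{ $f$-monochromatic}\}.
\end{align*}
In the first line, the computation must halt within $|v|$ steps and query $v$ only below~$|v|$. So the relation $v\in U_e$ is $\Delta^0_1$, and each $U_e$ is closed under extension of patterns.

Our aim is to give each $U_e$ a deadline, after which a pattern may no longer enter it.

\begin{definition}
A pattern $v$ \emph{obeys} a finite sequence of numbers $\tau$ if, for every $e<|\tau|$,
\[
v\in U_e\ \rightarrow\ v\uh\tau(e)\in U_e .
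\]
\end{definition}

\begin{definition}\label{def:condition}
A pattern $w$ is \emph{$(\tau,t)$-good} if for every coloring $c:A^t\to\ell$ there is a $c$-monochromatic $v\in V_t$ such that $vw$ obeys~$\tau$.

A \emph{condition} is a triple $(\tau,t,k)$ such that for every $n$ there is a coloring $h:A^n\to k$ all of whose monochromatic patterns are $(\tau,t)$-good.
\end{definition}

Here $v$ plays the role of a stem and $w$ that of its continuation. The colorings $h$ for different lengths need not be related. Only the number $k$ of colors must be independent of~$n$.

With $\epsilon$ the empty sequence, $(\epsilon,0,1)$ is a condition. Being a condition is a $\Pi^0_1$ property, because every quantifier after ``for every $n$'' ranges over a finite set computed from $n$ and the triple.

\subsection{Deciding formulas simultaneously}

The next lemma assigns deadlines to any finite block of requirements at once.

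\begin{lemma}[Extension]\label{lem:extension}
For every condition $(\tau,t,k)$ and every $r\geq|\tau|$, there is a condition $(\tau',t',k')$ with $\tau\preceq\tau'$ and $|\tau'|=r$.
\end{lemma}

\begin{proof}
For a pattern $u$, let
\[
\rho(u)=\card\{(v,e) : v\in V_t,\ e<r,\ vu\in U_e\}.
\]
This is at most $N=r\cdot\card V_t$. Every pair counted by $\rho(u)$ is also counted by $\rho(uw)$. Hence, for all $v\in V_t$ and $e<r$,
\begin{equation}\label{eq:count}
\text{if }\rho(uw)\leq\rho(u)\text{ and }vuw\in U_e,\text{ then }vu\in U_e.
\end{equation}

Put $K=k\cdot\ell^{\card(A^t)}$. Call $j\leq N+1$ \emph{attainable} if there is an $m$ such that
\begin{equation}\label{eq:attain}
\begin{gathered}
\text{every coloring }A^m\to K^{N+1-j}\text{ has}\\
\text{a monochromatic pattern }u\text{ with }\rho(u)\geq j.
\end{gathered}
\end{equation}
This is a $\Sigma^0_1$ property of~$j$. The number $0$ is attainable, with $m=0$, and $N+1$ is not. By $\Sigma^0_1$-induction, there is an attainable $j\leq N$ such that $j+1$ is not attainable. Fix $m$ satisfying~\eqref{eq:attain} for this $j$, and let
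\[
t'=t+m,\qquad k'=\bigl(k\cdot K^{N-j}\bigr)^{\card(A^m)}.
\]
Extend $\tau$ to $\tau'$ by setting $\tau'(e)=t'$ for $|\tau|\leq e<r$.

To check that $(\tau',t',k')$ is a condition, fix~$n$. Since $(\tau,t,k)$ is a condition and $j+1$ is not attainable, there are colorings
\begin{itemize}
\item $h:A^{m+n}\to k$, whose monochromatic patterns are all $(\tau,t)$-good;
\item $g:A^{m+n}\to K^{N-j}$, whose monochromatic patterns all have $\rho\leq j$.
\end{itemize}
Let $\pi=(h,g)$ be the product coloring, and define $h':A^n\to k'$ by
\[
h'(z)=\bigl(\pi(yz)\bigr)_{y\in A^m}.
\]
Let $w\in V_n$ be $h'$-monochromatic, and let $c:A^{t+m}\to\ell$. It suffices to find $u\in V_m$ and $v\in V_t$ such that $vu$ is $c$-monochromatic and $vuw$ obeys~$\tau'$.

\smallskip
\emph{Choice of $u$.} Fix $z_0\in\sub{w}$, and color each $y\in A^m$ by
\[
\Bigl(\pi(yz_0),\ \bigl(c(xy)\bigr)_{x\in A^t}\Bigr).
\]
This uses at most $k\cdot K^{N-j}\cdot\ell^{\card(A^t)}=K^{N+1-j}$ colors. By~\eqref{eq:attain}, there is a monochromatic $u\in V_m$ with $\rho(u)\geq j$. Fix $y_0\in\sub{u}$. For all $x\in A^t$, $y\in\sub{u}$ and $z\in\sub{w}$, the choices of $w$ and $u$ give
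\begin{equation}\label{eq:product}
\pi(yz)=\pi(yz_0)=\pi(y_0z_0)\qquad\text{and}\qquad c(xy)=c(xy_0).
\end{equation}
So $uw$ is monochromatic for both $h$ and~$g$. It follows that $uw$ is $(\tau,t)$-good and that $\rho(uw)\leq j\leq\rho(u)$.

\smallskip
\emph{Choice of $v$.} As $uw$ is $(\tau,t)$-good, the coloring $x\mapsto c(xy_0)$ has a monochromatic $v\in V_t$ such that $vuw$ obeys~$\tau$. By the second part of~\eqref{eq:product}, $vu$ is $c$-monochromatic. Finally, $vu=(vuw)\uh t'$, so by~\eqref{eq:count} the pattern $vuw$ meets the new deadlines as well. Thus $vuw$ obeys~$\tau'$.
\end{proof}

\subsection{Meeting the homogeneity requirements}

It is enough to produce one monochromatic level far out. The deadlines will then force earlier ones to exist.

\begin{lemma}[Homogeneity]\label{lem:homogeneity}
For every condition $(\tau,t,k)$ and every $r$, some pattern of length at least $r$ obeys $\tau$ and belongs to $U_e$ for all odd $e\leq r$.
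\end{lemma}

\begin{proof}
Take $n$ from Theorem~\ref{thm:hj} for $A$ and $k$, and take $h:A^{r+n}\to k$ from Definition~\ref{def:condition}. Fix $a\in A$ and apply Theorem~\ref{thm:hj} to the coloring $z\mapsto h(a^rz)$. Prefixing the result with $a^r$, we get an $h$-monochromatic pattern $w$ that begins with $y\nv$, where $y$ is a word over $A$ and $|y|\geq r$.

Since $w$ is $(\tau,t)$-good, the coloring $x\mapsto f(xy)$ of $A^t$ has a monochromatic pattern $v$ such that $vw$ obeys~$\tau$. Then $vy$ is $f$-monochromatic and $vy\nv$ is a prefix of $vw$. So $vw\in U_{2i+1}$ for all $i\leq r$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:step}}\label{sec:final}

We now work in~$\N$. The set $\PP$ of codes of conditions is $\Pi_1(Y)$-definable, so it belongs to~$\N$. We first iterate Lemma~\ref{lem:extension}, taking into account that $\Sigma^0_1$-induction may fail in~$\N$.

\begin{claim}\label{claim:d}
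There is a function $d:M\to M$ in $\N$ such that, for every $r$, some condition $(\tau,t,k)$ has $\tau\prec d$ and $|\tau|>r$.
\end{claim}

\begin{proof}
Write $\tau_p$ for the first component of $p\in\PP$. With the usual coding, $p\geq|\tau_p|$. Let $F(p)$ be the least $q\in\PP$ with $\tau_p\preceq\tau_q$ and $|\tau_q|>p$. It exists by Lemma~\ref{lem:extension}. Thus $F\in\N$ and $F(p)>p$.

A \emph{run} is a finite set $\{p_0<\dots<p_s\}\subseteq\PP$ with $p_0=(\epsilon,0,1)$ and $p_{i+1}=F(p_i)$ for all $i<s$. Let $C$ be the set of maxima of runs. To decide whether $p\in C$, one only inspects subsets of $[0,p]$, so $C\in\N$. The set $C$ is nonempty and closed under $F$. It therefore has no maximum and is unbounded.

By $\Delta^0_1$-induction, of any two runs one is an initial segment of the other, and the sequences $\tau_p$ along a run extend one another. So $\{\tau_p:p\in C\}$ is a chain. Its lengths are unbounded, since $|\tau_{F(p)}|>p$. Its union $d$ is a total function with a $\Sigma^0_1$ graph, and hence lies in~$\N$.
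\end{proof}

Let $T\in\N$ be the set of patterns $v$ such that, for every $e$ with $e\leq|v|$ and $d(e)\leq|v|$,
\begin{equation}\label{eq:tree}
\text{if $e$ is odd or }v\in U_e,\text{ then }v\uh d(e)\in U_e.
\end{equation}

\begin{claim}
$T$ is an infinite tree.
\end{claim}

\begin{proof}
Each $U_e$ is closed under extension, so $T$ is closed under prefixes. Given $r$, take a condition $(\tau,t,k)$ as in Claim~\ref{claim:d}, and then a pattern $v$ as in Lemma~\ref{lem:homogeneity}. Let $e$ satisfy $e\leq r$ and $d(e)\leq r$. If $e$ is odd or $v\uh r\in U_e$, then $v\in U_e$. Since $v$ obeys $\tau$ and $\tau(e)=d(e)$, this gives $v\uh d(e)\in U_e$. So $v\uh r$ is a node of $T$ of length~$r$.
\end{proof}

As $\N\models\WKL_0^*$, the tree $T$ has a path $G\in\N$. Applying~\eqref{eq:tree} with $e=2i$ to sufficiently long prefixes of $G$, we get
\begin{equation}\label{eq:jump}
i\in(G\oplus Y)'\quad\Longleftrightarrow\quad G\uh d(2i)\in U_{2i}.
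\end{equation}
Hence $(G\oplus Y)'\in\N$, and $\M_{G\oplus Y}\models\RCA_0+\BSig_2$ by Lemma~\ref{lem:jump}(b).

We finish in $\M_{G\oplus Y}$. By~\eqref{eq:tree} for odd $e$, there are infinitely many $n$ such that $G(n)=\nv$ and $G\uh n$ is $f$-monochromatic. By $\RT^1$, there is an infinite sequence $n_0<n_1<\cdots$ of such positions for which all the sets $\sub{G\uh n_i}$ have the same color. Form $W$ from $G$ by giving the name $x_i$ to the variable introduced at position $n_i$, and replacing every other variable by a fixed letter of~$A$.

Then $W$ is an ordered $\omega$-variable sequence, and $W[u]\in\sub{G\uh n_{|u|}}$ for every word~$u$. So $W$ is a solution to~$f$. Since $W\leq_T G\oplus Y$ and $(G\oplus Y)'\in\N$, both $W$ and $(W\oplus Y)'$ belong to~$\N$. This proves Proposition~\ref{prop:step}. \qed

\medskip
When $M=\omega$, the tree $T$ is $Y'$-computable, and~\eqref{eq:jump} gives $(G\oplus Y)'\leq_T G\oplus Y'$ for each of its paths. So the argument also reproves the weakly low basis theorem of Liu and Patey~\cite{LP}.

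\section{Open questions}

Patey~\cite{P} asks whether the same conservation holds for two principles of the next dimension: the tree theorem for pairs, $\TT^2_2$, and the Carlson--Simpson lemma for one-variable words, $\mathsf{CSL}^1_2$. Our argument treats only colorings of words without variables, and does not settle these questions.

\end{document}
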